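# A short proof of the dimension reduction for expanding Ricci solitons with nilpotent symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lafuente and Thompson proved that affine expanding Ricci solitons on twisted principal bundles with nilpotent fibre correspond to solutions of the twisted harmonic-Einstein equations. Their proof rests on real geometric invariant theory and on estimates from the proof of the Alekseevskii conjecture. We give a short proof of the full theorem that uses only linear algebra and textbook Riemannian geometry.

## 1. Introduction

### The theorem

Let $B$ be a closed connected manifold and $\Gamma=\pi_1(B)$. Let $N$ be a simply connected nilpotent Lie group with Lie algebra $\mathfrak n$. Given $\rho:\Gamma\to\operatorname{Aut}(N)=\operatorname{Aut}(\mathfrak n)$ with $|\det\rho|=1$, put
$$M=\tilde B\times_\rho N=(\tilde B\times N)/\Gamma,\qquad \gamma(b,x)=(\gamma b,\rho(\gamma)x).$$
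A tensor on $M$ is *invariant* if its lift is invariant under left translations of $N$. (In [LT] right translations are used; inversion in $N$ exchanges the two conventions.) An invariant metric $g$ is complete, because its lift has a cocompact isometry group. It induces a metric $g_B$ on $B$.

Following [LT], an *affine expanding soliton* is an invariant metric $g$ and a vector field $X$ such that

- $\operatorname{Ric}+\frac12\mathcal L_Xg=-\frac12g$;
- the flow of $X$ sends fibres to fibres by affine maps $x\mapsto\varphi(x)y$, with $\varphi\in\operatorname{Aut}(N)$ and $y\in N$;
- $X$ projects to a gradient field $\nabla f$ on $B$.

Let $\mathcal P$ be the symmetric space of inner products on $\mathfrak n$, with metric $g_{\rm sym}(k,k)=\frac14\operatorname{tr}\big((h^{-1}k)^2\big)$ at $h$. This is the normalisation required by the curvature formulas in [LT]. For $h\in\mathcal P$, let $r_h$ be the Ricci endomorphism of the left-invariant metric $h$ on $N$. We call $\bar h$ a *nilsoliton* if $I+2r_{\bar h}$ is a derivation, and then set
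$$G=\{\varphi\in\operatorname{Aut}(\mathfrak n):\varphi r_{\bar h}=r_{\bar h}\varphi,\ |\det\varphi|=1\},\qquad K=G\cap O(\bar h).$$
Lemma 2 shows that $G/K=G\cdot\bar h$ is a complete totally geodesic submanifold of $\mathcal P$, and that up to isomorphism it depends only on $N$. This is the symmetric space of [LT]; it may have a Euclidean factor.

The *twisted harmonic-Einstein equations*, for a metric $g_B$, a homomorphism $\rho:\Gamma\to G$ and a $\rho$-equivariant map $h:\tilde B\to G/K$, are
$$h\text{ is harmonic},\qquad \operatorname{Ric}(\tilde g_B)=-\tfrac12\tilde g_B+h^*g_{\rm sym}.\tag{HE}$$

**Theorem** ([LT, Theorem A]).

**(a)** *Let $(g,X)$ be an affine expanding soliton on $\tilde B\times_\rho N$. Then $f$ is constant, and $\mathfrak n$ has a nilsoliton $\bar h$ with $\rho(\Gamma)\subset G$. After a bundle automorphism $(b,x)\mapsto(b,x\sigma(b))$, the lift of $g$ is $\tilde g_B+h(b)$, where $(g_B,\rho,h)$ solves* (HE).

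**(b)** *If $(g_B,\rho,h)$ solves* (HE)*, then $\tilde g_B+h(b)$ descends to the metric of an affine expanding soliton on $\tilde B\times_\rho N$.*

### Previous work

Lott [Lo1, Lo2] proved the abelian case, and Böhm and Lafuente [BL1] proved the analogue for Einstein metrics. For the related problem of blow-down limits of invariant Ricci flows, Gindi [Gi] treats connections that are assumed to be flat, and Wood [Wo] treats $B=S^1$.

The only proof of the general theorem that I know is the one in [LT]. It uses:

1. the endomorphism $\beta^+$ given by the real Kirwan–Ness stratification, with Lauret's estimates for it [La2];
2. the $\beta$-volumes, with their Laplacian estimates and equality cases, from [BL1, §§8–9] and [BL2, §3];
3. evolution equations and a rigidity argument for Ricci flow coupled to harmonic map flow;
4. Wilson's theorem on isometries of nilmanifolds and a Baker–Campbell–Hausdorff induction, to control the monodromy;
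5. uniqueness of nilsolitons [La1] and results of Nikolayevsky and Richardson–Slodowy, to identify $G/K$.

### What is new

The contribution of this paper is a proof that needs none of these five inputs.

In place of the stratification we minimise $\sum(q_i-1)^2$ over weighted filtrations of $\mathfrak n$. The essential point is that the minimising weights are positive, and we prove this from the Jordan form of a single nilpotent operator. Two integral identities with nonnegative integrands then replace the $\beta$-volume estimates. The Bianchi identity replaces item 3, Banach's fixed point theorem replaces item 4, and a direct computation replaces item 5.

I keep the outline of [BL1, LT]: the vertical Ricci equation is tested first against a canonical positive operator and then against the Ricci operator of the fibres. As in [LT], a zero of $X$ controls the monodromy. Our operator $Q$ plays the role of $\beta^+$, for which the properties in Proposition 1 are known through invariant theory. The convexity argument for uniqueness is Kempf's [Ke]; see [Jo] for optimal filtrations of algebras. The weights along Jordan chains are those of the monodromy filtration [De, §1.6].

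Besides the curvature formulas quoted from [Be], we use two standard facts of linear algebra:

- any two flags in a finite-dimensional vector space have a common adapted basis;
- in a finite-dimensional $\mathfrak{sl}_2$-module, the kernel of the raising operator lies in the sum of the nonnegative weight spaces.

## 2. Nilpotent Lie algebras

Write $\mu$ for the bracket of $\mathfrak n$. Endomorphisms act on it by $E\cdot\mu=E\mu(\cdot,\cdot)-\mu(E\cdot,\cdot)-\mu(\cdot,E\cdot)$, so $E\cdot\mu=0$ exactly when $E$ is a derivation.

Let $E$ be $h$-self-adjoint, with orthonormal eigenbasis $e_i$ and eigenvalues $\epsilon_i$, and write $[e_i,e_j]=\sum_kc_{ij}^ke_k$. The formula for the Ricci curvature of a left-invariant metric [Be, 7.38] gives, for nilpotent $\mathfrak n$,
$$\operatorname{tr}(r_hE)=\tfrac14\langle E\cdot\mu,\mu\rangle=\tfrac14\sum_{i,j,k}(\epsilon_k-\epsilon_i-\epsilon_j)(c_{ij}^k)^2.\tag{1}$$

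Any basis $e_1,\dots,e_n$ of $\mathfrak n$ with real *weights* $q_1,\dots,q_n$ defines a filtration
$$F^a=\operatorname{span}\{e_i:q_i\ge a\},\qquad F^{>a}=\operatorname{span}\{e_i:q_i>a\}.$$
We say that the basis is *adapted* to $F$. The filtration is *admissible* if $[F^a,F^b]\subset F^{a+b}$ for all $a,b$. In any adapted basis this means
$$c_{ij}^k\neq0\ \Longrightarrow\ q_k\ge q_i+q_j.\tag{2}$$
So for a fixed basis the admissible weights form a convex cone. The *energy* $\sum_i(q_i-1)^2$ depends only on $F$.

For each $h\in\mathcal P$, Gram–Schmidt gives an orthonormal adapted basis. Let $Q_h$ be the operator with $Q_he_i=q_ie_i$ in this basis. It equals $a$ on the orthogonal complement of $F^{>a}$ in $F^a$.

**Proposition 1.** *There is a unique admissible filtration $F$ of least energy. It is preserved by all automorphisms and derivations; in particular each $F^a$ is an ideal. For every $h\in\mathcal P$:*

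*(i) $\operatorname{tr}(r_hQ_h)\ge0$, with equality only if $Q_h$ is a derivation;*

*(ii) $\operatorname{tr}Q_h^2=\operatorname{tr}Q_h$, and $\operatorname{tr}(Q_hD)=\operatorname{tr}D$ for every derivation $D$;*

*(iii) $Q_h$ is positive definite.*

*Proof.* Fix an inner product. The orthonormal bases with admissible weights of energy at most $n$ form a compact set, which is nonempty because $q=0$ is admissible. So a minimiser exists.

Two minimisers have a common adapted basis. The energy is strictly convex on the cone (2), so they coincide. Hence $F$ is preserved by automorphisms and, by differentiation, by derivations.

(i) This is immediate from (1) and (2).

(ii) Varying $q$ to $(1+t)q$ gives $\sum(q_i-1)q_i=0$, which is the first identity.

Given $D$, decompose $\mathfrak n=\bigoplus\mathfrak n_\lambda$ according to the real parts of its eigenvalues. Then $[\mathfrak n_\lambda,\mathfrak n_\nu]\subset\mathfrak n_{\lambda+\nu}$. Since $D$ preserves $F$, there is an adapted basis with $e_i\in\mathfrak n_{\lambda_i}$. The weights $q_i+t\lambda_i$ satisfy (2) for all real $t$, so $\sum(q_i-1)\lambda_i=0$. Therefore
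$$\operatorname{tr}(Q_hD)=\sum_a a\operatorname{tr}\big(D|_{F^a/F^{>a}}\big)=\sum q_i\lambda_i=\sum\lambda_i=\operatorname{tr}D.$$

(iii) Suppose the least weight is $a\le0$. We will lower the energy.

The quotient $\mathfrak n/F^{>a}$ is nonzero and nilpotent, so some hyperplane $\mathfrak m$ contains $F^{>a}+[\mathfrak n,\mathfrak n]$. Choose $e_1\notin\mathfrak m$; its weight is $q_1=a$. Since the $F^b$ are ideals, $\operatorname{ad}e_1$ induces a nilpotent, degree-preserving derivation $\delta$ of the graded Lie algebra
$$\operatorname{gr}\mathfrak m=\bigoplus_b\,(F^b\cap\mathfrak m)/(F^{>b}\cap\mathfrak m).$$
Choose a Jordan basis for $\delta$ in each summand, and lift these to $e_2,\dots,e_n\in\mathfrak m$. Then $e_1,\dots,e_n$ is adapted to $F$. Put $s_1=2$. Along each Jordan chain $u,\delta u,\dots,\delta^\ell u$, let $s_i$ take the values $-\ell,-\ell+2,\dots,\ell$.

We claim that $q+ts$ is admissible for small $t>0$. It suffices to show $s_k\ge s_i+s_j$ whenever $i<j$, $c_{ij}^k\ne0$ and $q_k=q_i+q_j$. Here $k\neq1$, because $[\mathfrak n,\mathfrak n]\subset\mathfrak m$.

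- Suppose $i=1$. Then $q_k\le q_j$, while $q_k\ge q_j$ because $F^{q_j}$ is an ideal. So $c_{1j}^k$ is a nonzero matrix entry of $\delta$, and $s_k=s_j+2=s_1+s_j$.
- Suppose $i>1$. Then $c_{ij}^k$ is a structure constant of $\operatorname{gr}\mathfrak m$. The Jordan chains make $\operatorname{gr}\mathfrak m$ an $\mathfrak{sl}_2$-module with raising operator $\delta$ and weights $s_2,\dots,s_n$. The bracket of $\operatorname{gr}\mathfrak m$, viewed as a tensor, is killed by the derivation $\delta$. So its nonzero components have weight $s_k-s_i-s_j\ge0$.

This proves the claim. Along each chain $q$ is constant and $s$ sums to zero. Hence the derivative of the energy at $t=0$ is
$$2\sum(q_i-1)s_i=4(a-1)<0,$$
contradicting minimality. ∎

The next lemma identifies the target of the harmonic map. Its last assertion is due to Lauret [La1].

**Lemma 2.** *Let $\bar h$ be a nilsoliton, and let $\mathcal S\subset\mathcal P$ be the set of inner products with the same Ricci endomorphism and volume density as $\bar h$. Then $\mathcal S=G\cdot\bar h$ is a complete totally geodesic submanifold of $\mathcal P$. For each $k\in T_h\mathcal S$, the operator $h^{-1}k$ is a traceless derivation. Every nilsoliton lies in $\operatorname{Aut}(\mathfrak n)\cdot\bar h$.*

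*Proof.* Clearly $G$ preserves $\mathcal S$. Join $h_0,h_1\in\mathcal S$ by the geodesic $h_t=h_0(e^{2tE}\cdot,\cdot)$ of $\mathcal P$, with $E$ self-adjoint for $h_0$. In an $h_0$-orthonormal eigenbasis of $E$, formula (1) gives
$$\operatorname{tr}(r_{h_t}E)=\tfrac14\sum(\epsilon_k-\epsilon_i-\epsilon_j)\,e^{2t(\epsilon_k-\epsilon_i-\epsilon_j)}(c_{ij}^k)^2.$$
Every nonzero term is strictly increasing in $t$, and the sum has the same value at $t=0$ and $t=1$. So all terms vanish, and $E$ is a derivation.

Equality of volumes gives $\operatorname{tr}E=0$. Since $r_{\bar h}$ is self-adjoint for both $h_0$ and $h_1$, it commutes with $e^{2E}$, and hence with $E$. Thus $e^{tE}\in G$ for all $t$. So $G$ is transitive on $\mathcal S$, and for every $h_0\in\mathcal S$,
$$\mathcal S=\{h_0(e^{2E}\cdot,\cdot):E\in\operatorname{Lie}(G)\text{ self-adjoint for }h_0\}.$$
This is the image of a linear subspace under the exponential map of $\mathcal P$ at $h_0$, which proves the assertions about $\mathcal S$.

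Finally, let $h$ be any nilsoliton and $D=I+2r_h$. By (1), $\operatorname{tr}(r_hD)=0$, so $\operatorname{tr}D^2=\operatorname{tr}D$. Proposition 1 gives
$$|D-Q_h|^2=\operatorname{tr}Q_h-\operatorname{tr}D=-2\operatorname{tr}(r_hQ_h)\le0.$$
Thus $Q_h=I+2r_h$ is a derivation, and its eigenspaces identify $\mathfrak n$ with the graded Lie algebra $\bigoplus F^a/F^{>a}$. The same holds for $\bar h$, so an automorphism conjugates $r_h$ to $r_{\bar h}$. Composing it with a suitable $e^{tQ_{\bar h}}$ also matches the volumes, and so moves $h$ into $\mathcal S$. ∎

## 3. Curvature of invariant metrics

Let $g$ be an invariant metric on $M$. We identify symmetric 2-tensors with self-adjoint endomorphisms, invariant functions with functions on $B$, and vector fields $Y$ on $B$ with their horizontal lifts. Let $Y_i$ be a local orthonormal frame of $B$.

The invariant vertical fields $U$ are the sections of the Lie algebra bundle $\mathcal V=\tilde B\times_\rho\mathfrak n$. The metric $g$ induces a bundle metric $h$ on $\mathcal V$, and we write $r=r_h$. There are two connections on $\mathcal V$:
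$$\nabla^0_YU=[Y,U],\qquad \nabla_YU=(\nabla^g_YU)^{\rm vert}=\nabla^0_YU+L_YU.$$
Here $L_YU=(\nabla^g_UY)^{\rm vert}$ is the shape operator of the fibres, which is self-adjoint. We have $\nabla h=0$, and so $\nabla^0_Yh=2h(L_Y\cdot,\cdot)$.

On $\tilde B\times N$ horizontal lifts have the form $Y+\omega(Y)$, where $\omega$ is an $\mathfrak n$-valued one-form on $\tilde B$. Hence $\nabla^0=d+\operatorname{ad}\omega$. In particular, $\nabla^0$ preserves the bracket $\mu$ and the subbundles defined by the ideals $F^a$ of Proposition 1.

Since $|\det\rho|=1$, the density $v=\sqrt{\det h}$, computed in a fixed basis of $\mathfrak n$, is a function on $B$. Inner derivations are traceless, so $Y\log v=\operatorname{tr}L_Y$ and invariant vertical fields are divergence-free. For an invariant field $Z$ with horizontal part $Y$ we therefore have $v\operatorname{div}_gZ=\operatorname{div}_B(vY)$, and
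$$\int_B(\operatorname{div}_gZ)\,v\,d\mathrm{vol}_B=0.\tag{3}$$

O'Neill's formula for the vertical Ricci curvature [Be, 9.36] is
$$\operatorname{Ric}|_{\mathcal V}=r+C-\operatorname{div}L-L_{\nabla\log v},\tag{4}$$
where
$$\operatorname{div}L=\sum_i(\nabla_{Y_i}L)_{Y_i},\qquad h(CU,U)=\tfrac14\sum_{i,j}g([Y_i,Y_j],U)^2\ge0.$$

Now suppose that $g$ lifts to $\tilde g_B+h(b)$ and that $v$ is constant. Then $\nabla^0=d$ and $L=\frac12h^{-1}dh$, and the three formulas of [Be, 9.36] become
$$
\begin{aligned}
\operatorname{Ric}|_{\mathcal V}&=r-\operatorname{div}L,\\
\operatorname{Ric}(Y,Y)&=\operatorname{Ric}(g_B)(Y,Y)-h^*g_{\rm sym}(Y,Y),\\
\operatorname{Ric}(Y,U)&=\operatorname{tr}(L_Y\operatorname{ad}U).
\end{aligned}\tag{5}
$$
The second line uses $|L_Y|^2=h^*g_{\rm sym}(Y,Y)$. The third is the Codazzi equation: $\operatorname{Ric}(Y,U)$ is the fibrewise divergence of $L_Y$ evaluated on $U$, which equals $-\frac12\langle L_Y,\mathcal L_Uh\rangle$. Moreover,
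$$2h\operatorname{div}L=\Delta h-\sum_i(Y_ih)\,h^{-1}(Y_ih)$$
is the tension field of $h:\tilde B\to\mathcal P$. So $h$ is harmonic exactly when $\operatorname{div}L=0$. By Lemma 2, the same criterion holds for maps into $G/K$.

## 4. Proof of (a)

Write $\int u$ for $\int_Bu\,e^{-f}v\,d\mathrm{vol}_B$, and put $\operatorname{Ric}_f=\operatorname{Ric}+\operatorname{Hess}_gf$. The vertical block of $\operatorname{Hess}_gf$ is $L_{\nabla f}$, so (4) gives
$$\operatorname{Ric}_f|_{\mathcal V}=r+C-\operatorname{div}L-L_{\nabla(\log v-f)}.\tag{6}$$
Let $E$ be a self-adjoint section of $\operatorname{End}\mathcal V$, extended by zero on horizontal vectors. Integrating (6) by parts on $B$ gives
$$\int\langle\operatorname{Ric}_f,E\rangle=\int\Big(\langle r,E\rangle+\langle C,E\rangle+\langle L,\nabla E\rangle\Big).\tag{7}$$

### Step 1. An orthogonality relation

The field $W=X-\nabla f$ is vertical. By the soliton equation,
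$$T:=\operatorname{Ric}_f+\tfrac12g=-\tfrac12\mathcal L_Wg,$$
and this tensor is invariant.

Affine maps preserve left-invariant fields, so $DU:=[W,U]$ is again an invariant vertical field. Since $W$ is vertical, $D$ is a section of $\operatorname{End}\mathcal V$. By the Jacobi identity it is a derivation of each fibre. Also $[W,Y]$ is vertical, so
$$T|_{\mathcal V}=\tfrac12(D+D^t),\qquad T(Y,Y)=0,\qquad T(Y,U)=\tfrac12g([W,Y],U).\tag{8}$$
The last formula shows that $[W,Y]$ is invariant. The Jacobi identity gives $\nabla^0_YD=\operatorname{ad}[Y,W]$, which is traceless. Hence $\operatorname{tr}T=\operatorname{tr}D$ is constant.

The variation of the scalar curvature $R$ in a direction $k$ is $-\Delta\operatorname{tr}k+\operatorname{div}\operatorname{div}k-\langle\operatorname{Ric},k\rangle$ [Be, 1.174]. For $k=\mathcal L_Wg$ it equals $W(R)$, which is zero because $R$ is constant on fibres. Therefore $\operatorname{div}\operatorname{div}T=\langle\operatorname{Ric},T\rangle$.

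Multiply by $e^{-f}$ and integrate by parts twice, using (3):
$$\int\langle\operatorname{Ric},T\rangle=\int\langle df\otimes df-\operatorname{Hess}_gf,\,T\rangle.$$
Since $T(\nabla f,\nabla f)=0$, we obtain
$$\int\langle\operatorname{Ric}_f,T\rangle=0.\tag{9}$$
This identity expresses the diffeomorphism invariance of Perelman's $\mathcal F$-functional [Pe].

### Step 2. Testing against $Q$

Let $Q=Q_h$ be the section of $\operatorname{End}\mathcal V$ given by Proposition 1. By part (ii) and (8), $\langle T,Q\rangle=\operatorname{tr}T$ and $|Q|^2=\operatorname{tr}Q$. Hence, pointwise,
$$2\langle\operatorname{Ric}_f,T\rangle=2|T|^2-\operatorname{tr}T=2\,|T-\tfrac12Q|^2+\langle\operatorname{Ric}_f,Q\rangle.$$
Now (7) and (9) give
$$0=\int\Big(2\,|T-\tfrac12Q|^2+\langle r,Q\rangle+\langle C,Q\rangle+\langle L,\nabla Q\rangle\Big).\tag{10}$$
The first three terms are nonnegative by Proposition 1.

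For the fourth we use the usual computation for a parallel subbundle (compare [Co]). Let $\Pi$ be the orthogonal projection onto some $F^a$. For a section $U$ of $F^a$ we have $\nabla^0_YU\in F^a$, so
$$(\nabla_Y\Pi)U=(I-\Pi)\nabla_YU=(I-\Pi)L_YU.$$
The operator $\nabla_Y\Pi$ is self-adjoint and off-diagonal for the splitting $F^a\oplus(F^a)^\perp$. So it is the off-diagonal part of $L_Y$, and
$$\langle L,\nabla\Pi\rangle=|\nabla\Pi|^2.$$
If this vanishes, then $[L_Y,\Pi]=0$, and so $\nabla^0\Pi=0$ as well. Since $Q$ is a combination of these projections with positive constant coefficients, $\langle L,\nabla Q\rangle\ge0$.

All four terms in (10) therefore vanish. Using $Q>0$, we conclude that
$$T=\tfrac12Q,\qquad Q\text{ is a derivation},\qquad C=0,\qquad \nabla Q=\nabla^0Q=0.\tag{11}$$
In particular,
$$\operatorname{Ric}+\operatorname{Hess}_gf=\tfrac12(Q-g).\tag{12}$$

### Step 3. The fibres are minimal nilsolitons

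Since $\nabla^0\mu=0$, we have $\nabla_Y\mu=L_Y\cdot\mu$. Differentiating (1) gives
$$\langle\nabla_Yr,L_Y\rangle=\tfrac12\langle L_Y\cdot\mu,\nabla_Y\mu\rangle=\tfrac12|L_Y\cdot\mu|^2.$$
Apply (7) to $E=r-\frac12(Q-I)$. By (12), $E=r-\operatorname{Ric}_f|_{\mathcal V}$, and by (11), $\nabla E=\nabla r$ and $C=0$. Thus
$$0=\int\Big(|E|^2+\tfrac12\sum_i|L_{Y_i}\cdot\mu|^2\Big).$$
So every $L_Y$ is a derivation and $I+2r=Q$. In particular, the fibres are nilsolitons.

The trace of (6) now reads
$$\Delta_B\log v+\langle\nabla(\log v-f),\nabla\log v\rangle=0.$$
Multiplying by $\log v$ and integrating gives $\int|\nabla\log v|^2=0$. So $v$ is constant and $\operatorname{tr}L_Y=0$.

### Step 4. The function $f$ is constant

We can now follow Hamilton's argument for compact expanders [Ha]. Since $QY=0$ and $L_Y$ is a derivation,
$$(\operatorname{div}_gQ)(Y)=-\operatorname{tr}(QL_Y)=-\operatorname{tr}L_Y=0.$$
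So the divergence of (12), evaluated on horizontal vectors, gives
$$\tfrac12dR+d\Delta f+\operatorname{Ric}(\nabla f,\cdot)=0.$$
Also by (12), $R+\Delta f$ is constant and $\operatorname{Ric}(\nabla f,\cdot)=-\frac12d(|\nabla f|^2+f)$. Hence $\Delta f-|\nabla f|^2-f$ is a constant $c$.

Evaluating at a maximum and at a minimum of $f$ gives $\max f\le-c\le\min f$. Thus $f$ is constant, and $X=W$ is vertical.

### Step 5. The monodromy and the equations

On each fibre, $\mathcal L_Xh=-h(Q\cdot,\cdot)\le-(\min q_i)\,h$. So for $t>0$ the flow $\eta_t$ of $X$ is a strict contraction of this complete manifold. The unique fixed point of $\eta_1$ is fixed by every $\eta_t$, since these maps commute. Hence the lift of $X$ has exactly one zero $(b,\sigma(b))$ in each fibre of $\tilde B\times N$. By uniqueness, $\sigma$ is $\rho$-equivariant.

By (8) and (11), $[X,Y]=0$ for every horizontal lift $Y$. Horizontal transport therefore preserves $X$ and its zeros, so the graph of $\sigma$ is a smooth horizontal section. Its left translates are horizontal too.

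The map $(b,x)\mapsto(b,x\sigma(b))$ commutes with $N$ and $\Gamma$, and is affine on fibres. Pulling back by it, we may assume that $g$ lifts to $\tilde g_B+h(b)$, with $h:\tilde B\to\mathcal P$ equivariant under $\rho$.

Now $\nabla^0=d$. By (11), $Q=I+2r$ is a constant endomorphism of $\mathfrak n$, and by equivariance it commutes with $\rho(\Gamma)$. Fix $b_0\in\tilde B$ and put $\bar h=h(b_0)$. Then $\rho(\Gamma)\subset G$. Since $r$ and $v$ are constant, $h$ takes values in $\mathcal S=G/K$.

Finally, compare (5) with $\operatorname{Ric}=\frac12(Q-g)$. The vertical block gives $\operatorname{div}L=0$, so $h$ is harmonic. The horizontal block gives the second equation of (HE). ∎

## 5. Proof of (b)

Let $(g_B,\rho,h)$ solve (HE). By equivariance, $\tilde g_B+h(b)$ descends to an invariant metric $g$ on $M$. Put $Q=I+2r_{\bar h}$, which is a derivation.

By Lemma 2, $v$ is constant, $r_{h(b)}=\frac12(Q-I)$ for all $b$, and each $L_Y$ is a derivation. A derivation preserves the lower central series, while $\operatorname{ad}U$ maps each term of that series into the next. So $\operatorname{tr}(L_Y\operatorname{ad}U)=0$. Equations (5) and (HE) now give
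$$\operatorname{Ric}=\tfrac12(Q-g),$$
with $Q$ extended by zero on horizontal vectors.

The automorphisms $e^{-tQ/2}$ commute with $\rho(\Gamma)$, so $(b,x)\mapsto(b,e^{-tQ/2}x)$ descends to a flow on $M$. This flow is affine on fibres and covers the identity of $B$. Since $Q$ is self-adjoint for every $h(b)$, its generator $X$ satisfies $\mathcal L_Xg=-Q$. Therefore $\operatorname{Ric}+\frac12\mathcal L_Xg=-\frac12g$, and $(g,X)$ is an affine expanding soliton. ∎

## References

[Be] A. L. Besse, *Einstein Manifolds*, Springer, 1987.

[BL1] C. Böhm and R. A. Lafuente, *Non-compact Einstein manifolds with symmetry*, J. Amer. Math. Soc. 36 (2023).

[BL2] C. Böhm and R. A. Lafuente, *Non-compact Einstein manifolds with unimodular isometry group*, J. Eur. Math. Soc. (2025), doi:10.4171/JEMS/1654.

[Co] K. Corlette, *Flat G-bundles with canonical metrics*, J. Differential Geom. 28 (1988).

[De] P. Deligne, *La conjecture de Weil II*, Publ. Math. IHÉS 52 (1980).

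[Gi] S. Gindi, *Ricci flows with nilpotent symmetry and zero bundle curvature*, arXiv:2410.13188.

[Ha] R. S. Hamilton, *The formation of singularities in the Ricci flow*, Surveys in Differential Geometry II (1995).

[Jo] T. Jones, *Canonical filtrations of finite-dimensional algebras*, preprint, 2024.

[Ke] G. R. Kempf, *Instability in invariant theory*, Ann. of Math. 108 (1978).

[La1] J. Lauret, *Ricci soliton homogeneous nilmanifolds*, Math. Ann. 319 (2001).

[La2] J. Lauret, *Einstein solvmanifolds are standard*, Ann. of Math. 172 (2010).

[Lo1] J. Lott, *On the long-time behavior of type-III Ricci flow solutions*, Math. Ann. 339 (2007).

[Lo2] J. Lott, *Dimensional reduction and the long-time behavior of Ricci flow*, Comment. Math. Helv. 85 (2010).

[LT] R. A. Lafuente and A. Thompson, *Expanding Ricci solitons and Higgs bundles*, arXiv:2506.11362.

[Pe] G. Perelman, *The entropy formula for the Ricci flow and its geometric applications*, arXiv:math/0211159.

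[Wo] H. Wood, *Ricci flows and bracket flows on twisted principal bundles*, arXiv:2611.02477.
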